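# Exact Change-in-Slope Detection: The Average-Case Exponent of CPOP Is 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** CPOP is the standard exact algorithm for fitting a continuous piecewise linear signal under an $L_0$ penalty. Its cost depends on how many candidate segmentations survive pruning, a quantity that has been studied through simulation. We determine its growth exponent under Gaussian noise and penalties of BIC type. With a fixed number of changepoints at fixed relative positions, CPOP processes $n^{5/2+o(1)}$ candidates, both in expectation and in probability. When detectable changes occur every $L$ observations, it processes $O(nL^{3/2}\log^5n)$ candidates on average, which is nearly linear for short segments. The analysis carries the TUNE principle of Jia et al. (2024) from post-detection inference over to computation. Gaussian integration by parts bounds the number of survivors by a statistic evaluated at the detected changepoints. We remove the effect of the signal from this statistic and bound it with one threshold that is valid at all locations.

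## 1 Introduction

Many data sequences have a trend that is continuous but changes direction at unknown times. A natural estimator minimizes the residual sum of squares over continuous piecewise linear functions, with a fixed penalty for each change in slope. Computing it is difficult because continuity couples neighboring segments.

For changes in mean, the segments decouple and dynamic programming takes quadratic time. The benefit of pruning is also partly understood. Killick et al. (2012) proved a linear expected cost when the number of changes grows linearly. Rigaill (2015), for a special loss, and Romano et al. (2023), for a change in mean, obtained logarithmic bounds on the expected number of candidates for a single change.

For changes in slope, Fearnhead et al. (2019) introduced CPOP, which propagates the optimal cost as a function of the last fitted value. Troeng and Fält (2018) proposed a related algorithm and supported its efficiency by experiments. The cost function is a minimum of exponentially many parabolas, and the running time depends on how many are needed. Other approaches obtain guarantees by changing the problem or adding conditions. Aronov et al. (2006) gave approximation schemes, and Runge et al. (2020) restricted the values at the knots to a finite set. Bhathena et al. (2026) analyzed a related recursion for quadratic programs with indicators under a margin condition.

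Three questions about CPOP remain. First, how many parabolas are needed? The preprint of Fearnhead et al. (2019) reports fewer than 20 on average at $n=1000$, which is compatible with logarithmic growth. Second, what is the cost when there are few changes? Published timings suggest exponents from about $2.3$ to $2.5$. Third, is the cost nearly linear when there are many changes? Here the reported exponents range from $1.3$ to $1.7$ (Fearnhead et al., 2019; Fearnhead and Grose, 2022). We know of no published theorem on any of these questions.

### 1.1 Our Contributions

Our starting point is TUNE (Jia et al., 2024), a method for testing detected changepoints. It replaces a statistic at a selected location by the maximum over all locations, and chooses the statistic so that the signal cancels wherever there is no true change. The selection mechanism then needs no analysis. Jia et al. do not study the cost of detection, but the same obstacle arises there, since the surviving candidates depend on the data in a complicated way. We prove the following.

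- **A counting principle (Theorem 1).** The expected number of changes of the optimal model along a line is bounded by an inner product between the noise and a monotone function of the selected fit.
- **An upper bound (Theorem 2).** With a fixed number of changepoints, the cost function has $O(\sqrt n\log^5n)$ pieces on average. No condition on the sizes or positions of the changes is needed. A local version covers frequent changes.
- **A matching lower bound (Theorem 3).** After a linear stretch of length comparable to $n$ at the start of the series, the cost function has at least $n^{1/2-o(1)}$ pieces. The resulting candidates survive both pruning rules for $n^{1-o(1)}$ steps.

All results cover the default penalty $2\log n$.

### 1.2 Notations

Let $[n]=\{1,\ldots,n\}$. Intervals of indices consist of integers. The Euclidean and $\ell_1$ norms are $\|\cdot\|$ and $\|\cdot\|_1$, and $\mathbf 1$ is the vector of ones. The change in slope of $f$ at $k$ is $b_k(f)=f_{k+1}-2f_k+f_{k-1}$. For an interval $I$, $\Pi_I$ is the orthogonal projection onto vectors that are affine on $I$ and zero elsewhere. Positive constants $c,C$ may vary between occurrences and depend only on $C_\beta$ in Assumption 2.

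### 1.3 Structure

Section 2 describes the algorithm and proves the counting principle. Section 3 gives the bounds and their consequences, and Section 4 concludes. The remaining proofs are in the supplementary material.

## 2 General Framework

### 2.1 Change-in-Slope Detection via Functional Pruning

We observe $y_i=\theta_i+\epsilon_i$ for $i\in[n]$, where $n\ge3$, $\theta$ is deterministic and the $\epsilon_i$ are independent $N(0,1)$. A *true changepoint* is an index $k$ with $b_k(\theta)\ne0$.

For a set of *knots* $M\subset[2,t-1]$, let $\mathcal F_{t,M}$ consist of the $f\in\mathbb R^t$ with $b_k(f)=0$ for all $k\in[2,t-1]\setminus M$. Given a penalty $\beta>0$, define
$$
q_{t,M}(\phi)=\min_{f\in\mathcal F_{t,M},\,f_t=\phi}\ \sum_{i=1}^t(y_i-f_i)^2+\beta|M|,\qquad Q_t(\phi)=\min_Mq_{t,M}(\phi).
$$
The goal is to minimize $Q_n$. Each $q_{t,M}$ is a quadratic. Let $N_t$ be the number of *pieces* of $Q_t$, meaning the maximal intervals on which it equals one quadratic.

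CPOP maintains a candidate set $\mathcal C_t$, starting from $\mathcal C_2=\{\emptyset\}$. At step $t$, it computes the lower envelope of $\{q_{t,M}:M\in\mathcal C_t\}$ and puts one minimizer for each piece into a set $\mathcal O_t$. It then sets
$$
\mathcal C_{t+1}=\{M\in\mathcal C_t:\min q_{t,M}\le\min Q_t+2\beta\}\ \cup\ \{M\cup\{t\}:M\in\mathcal O_t\}.\tag{1}
$$
The two parts of (1) implement inequality pruning and functional pruning. The computed envelope equals $Q_t$ (Fearnhead et al., 2019). We omit their optional segment-length penalty, and the knot at $1$, which cannot improve a fit.

We measure the work by
$$
W_n=\sum_{t=2}^n|\mathcal C_t|.
$$
Each quadratic takes constant time to compute from cumulative sums. Two distinct parabolas cross at most twice, so their envelope can be found by divide and conquer (Sharir and Agarwal, 1995). The number of real-arithmetic operations then lies between $W_n$ and $O(W_n\log W_n)$.

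### 2.2 Counting Switches of the Optimal Model

The following setting is more general than we need. Take finitely many subspaces $\mathcal S_M\subset\mathbb R^d$, with orthogonal projections $P_M$ and penalties $\pi_M$. Let $y=\theta+\epsilon$ with $\epsilon\sim N(0,I_d)$, and write
$$
g_M(z)=P_Mz,\qquad G_M(z)=\|P_Mz\|^2-\pi_M.
$$
Call $M$ *optimal at* $\phi$ if it maximizes $G_M(y-\phi\mathbf 1)$. Call $\phi$ a *switch* if no $M$ is optimal throughout a neighborhood of $\phi$. Let $\mathcal N$ be the number of switches.

**Assumption 1 (Separation).** There are deterministic functions $V,\Omega$ and an event $E$ with the following properties.

(i) $V:\mathbb R^d\to\mathbb R^d$ is bounded, has a bounded continuous derivative, and satisfies $\langle V(g)-V(g'),g-g'\rangle\ge0$ for all $g,g'$.

(ii) $\Omega:\mathbb R\to[0,\infty)$ is bounded and lower semicontinuous, with bounded support.

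(iii) On $E$, whenever $M\ne M'$ are both optimal at a switch $\phi$, the vectors $g=g_M(y-\phi\mathbf 1)$ and $g'=g_{M'}(y-\phi\mathbf 1)$ satisfy
$$
|\langle g-g',\mathbf 1\rangle|<\Omega(\phi)\,\langle V(g)-V(g'),g-g'\rangle.\tag{2}
$$

The left side of (2) is half the speed at which the two costs cross.

**Theorem 1.** *Suppose Assumption 1 holds, and let $\chi=\chi(\epsilon)$ be a Lipschitz function with $1_E\le\chi\le1$. Then*
$$
\mathbb E(\mathcal N1_E)\le\Big(\int\Omega\Big)\,\mathbb E\sup_g|\langle\chi\epsilon-\nabla\chi,V(g)\rangle|,
$$
*where the supremum runs over all $g=g_M(y-\phi\mathbf 1)$ with $\phi\in\mathbb R$ and $M$ optimal at $\phi$.*

*Proof.* For $\kappa>0$, let $p_M(z)$ be the probability weights proportional to $e^{\kappa G_M(z)}$, and put $V_\kappa=\sum_Mp_MV(g_M)$. We have
$$
\nabla p_M=2\kappa p_M\sum_{M'}p_{M'}(g_M-g_{M'}).\tag{3}
$$
By monotonicity, $\operatorname{div}V(P_Mz)=\operatorname{tr}\{P_M\,DV(P_Mz)\,P_M\}\ge0$. Summing over unordered pairs therefore gives
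$$
\operatorname{div}V_\kappa\ge D_\kappa:=2\kappa\sum_{\{M,M'\}}p_Mp_{M'}\langle V(g_M)-V(g_{M'}),g_M-g_{M'}\rangle,
$$
and every summand is nonnegative. Gaussian integration by parts yields
$$
\mathbb E\Big\{\chi\int\Omega(\phi)D_\kappa(y-\phi\mathbf 1)\,d\phi\Big\}\le\int\Omega(\phi)\,\mathbb E\langle\chi\epsilon-\nabla\chi,V_\kappa(y-\phi\mathbf 1)\rangle\,d\phi.\tag{4}
$$
As $\kappa\to\infty$, the weights concentrate on optimal indices. Since $V$ is bounded, the upper limit of the right side is at most the asserted bound.

Now fix an outcome in $E$ and a switch $\phi_0$. On a small closed interval $U$ around $\phi_0$, inequality (2) persists for all pairs that are optimal at $\phi_0$. For every other index, $\kappa p_M\to0$ uniformly on $U$.

Let $p(\phi)$ be the total weight of the indices that are optimal just to the left of $\phi_0$. These indices share one quadratic and are not optimal just to the right. Hence $p$ tends to $1$ at the left end of $U$ and to $0$ at the right end. By (2) and (3), $|p'|\le\Omega D_\kappa+o(1)$ uniformly on $U$. It follows that $\liminf_\kappa\int_U\Omega D_\kappa\ge1$. Sum over disjoint intervals around the switches and apply Fatou's lemma in (4). ∎

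The use of the TUNE principle is now visible. Define
$$
R=\max_{I\subset[n]}\|\Pi_I\epsilon\|,\qquad\text{so that}\qquad\mathbb P(R>x)\le n^2e^{-x^2/2},\tag{5}
$$
where the maximum is over intervals. Whichever model is selected, $|\langle\epsilon,V(g)\rangle|\le R\|V(g)\|_1$. We will build $V$ from local slopes on all dyadic windows, each centered at the slope of $\theta$ on that window. Its terms cancel away from the endpoints and the true and detected changepoints, which makes $\|V(g)\|_1$ small.

**Remark 1 (On Stein's identity).** Meyer and Woodroofe (2000) connected the identity of Stein (1981) to the number of pieces of a shape-constrained fit. Tibshirani (2015) and Mikkelsen and Hansen (2018) studied the boundary terms that model selection adds to the degrees of freedom. Theorem 1 uses such boundary terms, with an adjustable field $V$, to count crossings along a line.

## 3 Bounds and Examples

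### 3.1 The Upper Bound

**Assumption 2 (Penalty).** $2\log n\le\beta\le C_\beta\log n$ for a constant $C_\beta$.

**Assumption 3 (Signal).** The integers $3\le L\le n$ and $K\ge0$ satisfy the following.

(i) (Local sparsity) Any $L$ consecutive indices contain at most $K$ true changepoints.

(ii) (Detectability) Either $L=n$, or for every interval $J$ of $L$ indices and every affine vector $a$, some interval $I\subset J$ has $\|\Pi_I(\theta-a)\|>11\sqrt\beta$.

Every signal satisfies Assumption 3 with $L=n$ and $K$ equal to its number of changepoints. A smaller $L$ is available when no stretch of that length resembles a line.

**Theorem 2.** *Under Assumptions 2 and 3,*
$$
\max_{t\le n}\mathbb EN_t\le C(K+1)L^{1/2}\log^5n,\qquad\mathbb EW_n\le C(K+1)\,nL^{3/2}\log^5n.
$$

### 3.2 The Lower Bound

**Theorem 3.** *Suppose Assumption 2 holds and $\theta$ is affine on $[m]$, where $\sqrt n\le m\le n$. For every fixed $\delta>0$, with probability tending to one as $n\to\infty$,*
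$$
\sum_{t\le m}N_t\ge m^{3/2-\delta}\qquad\text{and}\qquad W_n\ge m^{5/2-\delta}.
$$

The proof shows that a knot at distance $\ell$ from $t$ stays optimal only while $\phi$ moves by $O(\sqrt\beta/\ell)$. Over a range of $\phi$ of length about $m^{-1/2}$, the optimal knot has $\ell$ of order nearly $m$. About $\sqrt m$ different knots must therefore be stored.

**Remark 2 (On the square root).** The exponent $1/2$ also appears as the Hausdorff dimension of the contact set between integrated Brownian motion with parabolic drift and its convex minorant (Sinai, 1992). That analogy suggested the answer, but the proofs do not use it.

### 3.3 Few and Many Changepoints

**Example 1 (Few changes).** Suppose there are $n^{o(1)}$ true changepoints and the first true segment has length $n^{1-o(1)}$. This covers pure noise, and any fixed number of changes at fixed relative positions with arbitrary sizes. Theorem 2 with $L=n$, Markov's inequality and Theorem 3 give
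$$
\mathbb EW_n=n^{5/2+o(1)},\qquad\frac{\log W_n}{\log n}\to\frac52\quad\text{in probability}.
$$
In the same way, the average number of pieces, $n^{-1}\sum_tN_t$, is $n^{1/2+o(1)}$.

**Example 2 (Many changes).** Suppose the true changepoints are the multiples of $D$ below $n$, where $2\le D\le n/3$. Let each change in slope have absolute value at least $\Delta$, with $\Delta^2D^3\ge C\log n$ for a sufficiently large $C$.

Any $3D$ consecutive indices contain a changepoint together with both adjacent segments. On one of these segments $I$, the slope of a given affine $a$ is wrong by at least $\Delta/2$. Hence $\|\Pi_I(\theta-a)\|\ge c\Delta D^{3/2}$, and Assumption 3 holds with $L=3D$ and $K=3$. Thus
$$
n-1\le\mathbb EW_n\le CnD^{3/2}\log^5n.
$$
The exponent is exactly $1$ whenever $D=n^{o(1)}$.

**Remark 3 (On implementations).** Fearnhead et al. (2019) compute the envelope by a sweep costing $O(N_t|\mathcal C_t|)$ per step. Since $|\mathcal C_t|\le1+\sum_sN_s$, this variant takes $O_P(n^3\log^{10}n)$ operations for a fixed number of changes. The published timings concern that variant at moderate $n$, so they are not direct estimates of the exponent of $W_n$. The lower bound applies however the envelope is computed.

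## 4 Concluding Remarks

We have determined the average-case exponent of CPOP in two regimes. It is $5/2$ with few changes and $1$ with frequent detectable changes. The main step bounds a count of data-dependent models by a statistic at the detected changepoints, to which a universal threshold applies.

Some questions remain. We have not optimized the logarithmic factors, and we do not know whether the factor $K+1$ is necessary. We have also not proved a matching lower bound in Example 2 when $D=n^a$ with $0<a<1$. The upper bound relies on Gaussian noise and says nothing about worst-case inputs.

## References

Aronov, B., Asano, T., Katoh, N., Mehlhorn, K. and Tokuyama, T. (2006). Polyline fitting of planar points under min-sum criteria. *Int. J. Comput. Geom. Appl.*, 16.

Bhathena, A., Fattahi, S., Gómez, A. and Küçükyavuz, S. (2026). Solving convex quadratic optimization with indicators over structured graphs. arXiv:2603.02103.

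Fearnhead, P. and Grose, D. (2022). cpop: Detecting changes in piecewise-linear signals. arXiv:2208.11009.

Fearnhead, P., Maidstone, R. and Letchford, A. (2019). Detecting changes in slope with an $L_0$ penalty. *J. Comput. Graph. Statist.*, 28, 265–275. Preprint arXiv:1701.01672.

Jia, Y., Liu, J., Wang, G., Wang, Z. and Zou, C. (2024). TUNE: Algorithm-agnostic inference after changepoint detection. arXiv:2409.15676.

Killick, R., Fearnhead, P. and Eckley, I. A. (2012). Optimal detection of changepoints with a linear computational cost. *J. Amer. Statist. Assoc.*, 107.

Meyer, M. and Woodroofe, M. (2000). On the degrees of freedom in shape-restricted regression. *Ann. Statist.*, 28.

Mikkelsen, F. R. and Hansen, N. R. (2018). Degrees of freedom for piecewise Lipschitz estimators. *Ann. Inst. H. Poincaré Probab. Statist.*, 54.

Rigaill, G. (2015). A pruned dynamic programming algorithm to recover the best segmentations with 1 to $K_{\max}$ change-points. *J. Soc. Fr. Statist.*, 156.

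Romano, G., Eckley, I. A., Fearnhead, P. and Rigaill, G. (2023). Fast online changepoint detection via functional pruning CUSUM statistics. *J. Mach. Learn. Res.*, 24.

Runge, V., Pascucci, M. and Deschamps de Boishebert, N. (2020). Change-in-slope optimal partitioning algorithm in a finite-size parameter space. arXiv:2012.11573.

Sharir, M. and Agarwal, P. K. (1995). *Davenport–Schinzel Sequences and Their Geometric Applications*. Cambridge University Press.

Sinai, Ya. G. (1992). Statistics of shocks in solutions of inviscid Burgers equation. *Comm. Math. Phys.*, 148.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.*, 9.

Tibshirani, R. J. (2015). Degrees of freedom and model search. *Statist. Sinica*, 25.

Troeng, O. and Fält, M. (2018). A seemingly polynomial-time algorithm for optimal curve fitting by segmented straight lines. *IEEE Conference on Decision and Control*.

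---

# Supplementary Material

Fix $t\ge3$. Unless stated otherwise, norms and inner products are taken over $[t-1]$. Let $\mathcal S_M\subset\mathbb R^{t-1}$ consist of the vectors whose extension by zero at $t$ lies in $\mathcal F_{t,M}$. Slopes of these vectors refer to that extension. With $\pi_M=\beta|M|$ and $z=y-\phi\mathbf 1$,
$$
q_{t,M}(\phi)=(y_t-\phi)^2+\|z\|^2-G_M(z).
$$
Hence $N_t=\mathcal N+1$. The *fit* of $M$ is $f=\phi\mathbf 1+g_M(z)$, with $f_t=\phi$. Its residual $r=y-f$ is orthogonal to $\mathcal S_M$.

The *segments* of $M$ are the intervals $[j,k]$ between consecutive elements of $M\cup\{1,t\}$, and have length $k-j$. For $k\in M$, let $l_k^-\le l_k^+$ be the lengths of the two segments adjacent to $k$. We often use the endpoint leverage bound from linear regression:
$$
\max_{i\in I}|a_i|\le2|I|^{-1/2}\Big(\sum_{i\in I}a_i^2\Big)^{1/2}\quad\text{if $a$ is affine on }I.\tag{S.1}
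$$
Lemmas S.1–S.3 are stated and proved in Section S.2.

## S.1 Theoretical Proofs

### S.1.1 Proof of Theorem 2

Fix $\lambda\ge8\sqrt\beta$, put $\Lambda=2\lambda$, and work on $\{R\le\lambda\}$. If $\lambda=8\sqrt\beta$, take $L,K$ from Assumption 3. Otherwise take $L=K=n$. Since $N_t$ does not depend on $y_t$, we may redefine $\theta_t=2\theta_{t-1}-\theta_{t-2}$ when bounding it. This adds no true changepoint in $[2,t-1]$.

**Step 1: consequences of the threshold.** By Lemma S.1(iii), every optimal fit satisfies
$$
\|\Pi_I(f-\theta)\|\le\lambda+2\sqrt\beta\le\Lambda\quad\text{for all intervals }I\subset[t-1].
$$
Assumption 3(ii) then implies that all its segments have length at most $L$.

If $t-1\in M$, then $\mathbf 1\in\mathcal S_M$. The costs of two such models therefore differ by a constant, so at a switch some optimal model omits $t-1$. For that model $\phi=2f_{t-1}-f_{t-2}$, whence $|\phi-\theta_t|\le3\Lambda$. Consequently, every optimal fit at a switch satisfies, in $\mathbb R^t$,
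$$
\|\Pi_I(f-\theta)\|\le4\Lambda\quad\text{for all intervals }I\subset[t].\tag{S.2}
$$

For $j\ge0$ with $2^j<t$, let $\phi_j$ be the value at $t$ of $\Pi_{[t-2^j,t]}\theta$. Define
$$
\omega(\phi)=\sum_j2^{(j+1)/2}\,1\{|\phi-\phi_j|<8\Lambda2^{-j/2}\}.
$$
Suppose the last segment of an optimal fit at a switch $\phi$ has length $\ell\in[2^j,2^{j+1})$. By (S.1) and (S.2), the $j$th indicator equals one. Thus
$$
\sqrt\ell\le\omega(\phi),\qquad\int\omega\le C\Lambda\log n.\tag{S.3}
$$

**Step 2: the crossing speed.** Let $M\ne M'$ be optimal at a switch, with fits $f,f'$ and residuals $r,r'$. Let their last segments start at $s$ and $s'$, where $s\le s'$. Put $\ell=t-s$ and $w=\langle f-f',\mathbf 1\rangle$.

For $k\in M\triangle M'$, let $b_k$ and $l_k^\pm$ refer to the fit that has a knot at $k$. The point $k$ lies inside a segment of the other fit. Let $d_k$ be its distance to the nearer end of that segment, and put $\mu_k=\min(d_k,l_k^-)$.

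Set $t_0=t-\lceil10\log_2n\rceil L$. Call $k$ *near* if $k\ge t_0$ and *far* otherwise. Define
$$
\Gamma=\sum_{\text{near }k\in M\triangle M'}|b_k|\mu_k+\frac1n\sum_{\text{far }k\in M\triangle M'}|b_k|\mu_k.
$$
Lemma S.1(ii) gives $\Gamma>0$. We claim that
$$
|w|\le C\sqrt{L\ell}\;\Gamma.\tag{S.4}
$$

Let $H_i=(i-s)_+/(t-s)$, and define $H'$ in the same way from $s'$. Both have norm at most $\sqrt\ell$. Since $\mathbf 1-H\in\mathcal S_M$ and $\mathbf 1-H'\in\mathcal S_{M'}$,
$$
w=\langle r',H'\rangle-\langle r,H\rangle.
$$
Also $H\in\mathcal S_{M\cup\{t-1\}}$, and similarly for $H'$. Lemma S.1(i) therefore gives $|w|\le2\sqrt{\beta\ell}$. If some near $k$ has $\mu_k=l_k^-$, then Lemma S.1(ii) gives $\Gamma\ge\sqrt{\beta/(2L)}$, and (S.4) follows. We may thus assume that $\mu_k=d_k$ for every near $k$.

Put $h=P_{M'}H'$ and $u=H'-h=(I-P_{M'})\mathbf 1$. Both have norm at most $\sqrt\ell$. Using $r'\perp h$ and $u\perp f'-\phi\mathbf 1$, we get
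$$
w=\langle f-\phi\mathbf 1,u\rangle-\langle r,h\rangle-\langle r,H-H'\rangle.\tag{S.5}
$$

For $k\in M\triangle M'$, let $T_k$ be the tent with apex at $k$, supported on the segment of the other fit that contains $k$, and scaled so that $b_k(T_k)=1$. Its entries are at most $d_k$ in absolute value, so $\|T_k\|\le d_k\sqrt L$. Subtracting tents removes the unshared knots:
$$
f-\phi\mathbf 1-\sum_{k\in M\setminus M'}b_kT_k\in\mathcal S_{M'},\qquad h-\sum_{k\in M'\setminus M}b_k(h)T_k\in\mathcal S_M.
$$
The first two inner products in (S.5) therefore equal
$$
\sum_{k\in M\setminus M'}b_k\langle T_k,u\rangle\qquad\text{and}\qquad\sum_{k\in M'\setminus M}b_k(h)\langle r,T_k\rangle.
$$

*Near terms.* Cauchy–Schwarz bounds a term of the first sum by $|b_k|d_k\sqrt{L\ell}$. The same bound holds in the second sum, because Lemma S.1 gives $|b_k(h)|\le|b_k|\sqrt{\ell/\beta}$ and $|\langle r,T_k\rangle|\le d_k\sqrt{\beta L}$.

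*Far terms.* Lemma S.2 gives $|h_i|=|u_i|\le4n^{-10}$ for $i\le t_0+L$. A term of the first sum is thus at most $4n^{-8}|b_k|$. A term of the second is at most $16n^{-10}\sqrt\beta\,n^{3/2}$, which is at most $Cn^{-7}|b_k|$ by Lemma S.1(ii).

*The last term of (S.5).* It vanishes if $s=s'$. Otherwise $s'$ is a near element of $M'\setminus M$, and $H-H'=-T_{s'}/(t-s')$ is supported on $[s,t]$. Lemma S.1 gives
$$
|\langle r,H-H'\rangle|\le\frac{d_{s'}\sqrt{\beta\ell}}{t-s'}\le|b_{s'}|d_{s'}\sqrt{2L\ell}.
$$
Adding these bounds proves (S.4).

**Step 3: the field and its separation property.** For $j\ge0$ with $2^j\le L$, consider the blocks $B_{j,v}=[v2^j,(v+1)2^j]$ that are contained in $[t]$. Let $c_{j,v}$ be the least-squares slope of $\theta$ on $B_{j,v}$. Let $\nu_i=1$ if $i\ge t_0-L$, and $\nu_i=1/n$ otherwise. For $i\in[t-1]$, define
$$
\Psi_i(a)=\nu_i\sum_j\ \sum_{v:\,|v-\lfloor i/2^j\rfloor|\le8}\arctan\frac{2^{3j/2}(a-c_{j,v})}{\Lambda},
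$$
$$
V(g)_i=\Psi_{i-1}(g_i-g_{i-1})-\Psi_i(g_{i+1}-g_i),
$$
with $\Psi_0=0$ and $g_t=0$. Write $a_i=g_{i+1}-g_i$ for the slope on the *gap* from $i$ to $i+1$. Summation by parts gives
$$
\langle V(g)-V(g'),g-g'\rangle=\sum_{i=1}^{t-1}\{\Psi_i(a_i)-\Psi_i(a_i')\}(a_i-a_i').\tag{S.6}
$$
Every term is nonnegative, so $V$ satisfies Assumption 1(i).

Let $k$ be a knot of an optimal fit at a switch. Let $i$ be a gap in a segment adjacent to $k$, and let $l$ be the length of that segment. We claim that
$$
|a-a_i|\ge|b_k|/2\quad\Longrightarrow\quad|\Psi_i(a)-\Psi_i(a_i)|\ge c\nu_i\sqrt\beta/\Lambda.\tag{S.7}
$$
Put $l^*=\lceil\{\beta/(2b_k^2)\}^{1/3}\rceil$. Lemma S.1(ii) gives $l^*\le l_k^+\le L$. If $l\ge l^*$, let $I$ be the segment containing the gap. Otherwise let $I$ be the part of the other segment that adjoins $k$ and has length $l^*$.

In both cases $I$ has length $\max(l,l^*)$, so it contains a block $B_{j,v}$ with $2^j>\max(l,l^*)/4$. This block appears in $\Psi_i$, because $|v2^j-i|\le2\max(l,l^*)<8\cdot2^j$. Moreover,
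$$
2^{3j/2}|b_k|\ge\sqrt{\beta/2}\,/8.
$$

The centered indices of the block have sum of squares at least $2^{3j}/12$. By (S.2), the slope of the fit on the block is within $14\Lambda2^{-3j/2}$ of $c_{j,v}$. In the first case this slope is $a_i$. In the second it differs from $a_i$ by $|b_k|$, and $l^*\ge2$ implies $2^{3j/2}|b_k|\le2\sqrt\beta\le\Lambda$.

At $a_i$, the argument of this block's arctangent therefore lies in $[-15,15]$. Replacing $a_i$ by $a$ moves it by at least $c\sqrt\beta/\Lambda$. All other terms of $\Psi_i$ move in the same direction, which proves (S.7).

Return to the pair of Step 2, with $g=f-\phi\mathbf 1$ and $g'=f'-\phi\mathbf 1$. For $k\in M\triangle M'$, one fit is affine on $[k-\mu_k,k+\mu_k]$, while the other bends there only at $k$. On one side of $k$ there are thus $\mu_k$ gaps with $|a_i-a_i'|\ge|b_k|/2$. These gaps have $\nu_i=1$ if $k$ is near. Each gap is used by at most four knots. Hence (S.6) and (S.7) give
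$$
\langle V(g)-V(g'),g-g'\rangle\ge c\Gamma\sqrt\beta/\Lambda.
$$
Together with (S.3) and (S.4), this verifies Assumption 1 on $\{R\le\lambda\}$, with
$$
\Omega=C\sqrt L\,\frac{\Lambda}{\sqrt\beta}\,\omega,\qquad\int\Omega\le C\sqrt L\,\frac{\Lambda^2}{\sqrt\beta}\log n.\tag{S.8}
$$

**Step 4: cancellation of the signal.** For every $g$ we have $\|V(g)\|_1\le Cn\log n$. For $g\in\mathcal S_M$ there is a better bound.

The coordinates $i\le\max(1,t_0-L)$ contribute at most $C\log n$ in total. Consider any later coordinate $i\notin M$, so that $a_{i-1}=a_i$. At level $j$, the functions $\Psi_{i-1}$ and $\Psi_i$ involve the same blocks unless $2^j$ divides $i$. If it does, they still agree when $[i-9\cdot2^j,i+9\cdot2^j]$ lies in $[t]$ and contains no true changepoint, since all the centers involved are then equal.

Each endpoint of $[t]$, and each true changepoint in $[t_0-10L,t]$, therefore affects at most $19$ such coordinates per level. There are at most $C(K+1)\log n$ of these points. Thus
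$$
\|V(g)\|_1\le C\log n\,\big\{|M\cap[t_0-L,t-1]|+(K+1)\log n\big\}.
$$
By Lemma S.3, with the supremum taken over all optimal fits,
$$
\Big(\mathbb E\sup_g\|V(g)\|_1^2\Big)^{1/2}\le C(K+1)\log^3n.\tag{S.9}
$$
This step does not require $R\le\lambda$.

**Step 5: conclusion.** Let $\lambda_q=2^q\cdot8\sqrt\beta$. Apply Theorem 1 with $\lambda=\lambda_0$, $E=\{R\le\lambda_0\}$ and $\chi=1$. By (5), $\mathbb ER^2\le C\log n$. Cauchy–Schwarz, (S.8) and (S.9) then give
$$
\mathbb E(\mathcal N;R\le\lambda_0)\le C(K+1)\sqrt L\log^5n.
$$

For $q\ge1$, apply Theorem 1 with $\lambda=\lambda_q$, $E=\{\lambda_{q-1}<R\le\lambda_q\}$ and $\chi=\min\{1,(R-\lambda_{q-1}+1)_+\}$. Since $R$ is $1$-Lipschitz,
$$
\mathbb E(\mathcal N;\lambda_{q-1}<R\le\lambda_q)\le C4^qn^2\,\mathbb E(R+1;R>\lambda_{q-1}-1).
$$
Here $(\lambda_{q-1}-1)^2/2\ge49\cdot4^{q-1}\log n$. Summing over $q$ and using (5) gives $\mathbb E(N_t;R>\lambda_0)\le Cn^{-10}$. This proves the bound on $\mathbb EN_t$.

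To bound $W_n$, suppose $L<n$ and $R\le\lambda_0$. Consider a candidate whose last segment contains at least $L$ indices, and let $f$ be its best fit over all $\phi$. Assumption 3(ii) supplies an interval $I$ with $\|\Pi_I(y-f)\|>3\sqrt\beta$. Adding $\Pi_I(y-f)$ to $f$ uses at most four more knots and lowers the residual sum of squares by more than $9\beta$. Rule (1) therefore discards this candidate.

It follows that $|\mathcal C_t|\le1+\sum_{t-L\le s<t}N_s$ on $\{R\le\lambda_0\}$. This also holds trivially when $L=n$. On the complementary event, use $|\mathcal C_t|\le1+\sum_{s<t}N_s$. Taking expectations and summing over $t$ completes the proof. ∎

### S.1.2 Proof of Theorem 3

Subtracting an affine vector from $y$ only translates $\phi$, so we may assume that $y=\epsilon$ on $[m]$. Note that $2\log m\le\beta\le C\log m$. Fix $\eta\in(0,1/10)$ and an integer $t\in[m/2,3m/4]$. All statements below hold for sufficiently large $m$, uniformly in $t$.

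**Step 1: a good event.** For $0\le k\le m$, let
$$
X_k^2=\max_{0\le a\le k\le b\le m}\big\{\|\Pi_{(a,k]}\epsilon\|^2+\|\Pi_{(k,b]}\epsilon\|^2\big\},
$$
with norms in $\mathbb R^m$. Then $X_k$ is $1$-Lipschitz in $\epsilon$. By (S.1) and summation by parts,
$$
\|\Pi_{(k,k+l]}\epsilon\|\le Cl^{-1/2}\max_{j\le l}|\epsilon_{k+1}+\cdots+\epsilon_{k+j}|,
$$
and likewise to the left of $k$. The Gaussian maximal inequality, applied on each dyadic range of $l$, gives $\mathbb EX_k\le C\sqrt{\log\log m}$. Gaussian concentration gives $\mathbb P(X_k>\mathbb EX_k+x)\le e^{-x^2/2}$.

Put $\rho=(\log m)^{1/4}$. By union bounds, with probability tending to one,
$$
\max_kX_k^2\le\tfrac52\log m,\qquad\max_{t<k\le t+m^{1-\eta}}X_k^2\le(2-\eta)\log m,\qquad X_0,X_{t-1}\le\rho.\tag{S.10}
$$

Let $H^l_i=\{1-(t-i)/l\}_+$ and $Y_l=\langle\epsilon,H^l\rangle$. With probability tending to one, we also have
$$
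Y_{l_1}\ge\sqrt{l_1}\quad\text{for some integer }l_1\in[m^{1-4\eta},m^{1-3\eta}].\tag{S.11}
$$
To see this, take $l=\lfloor m^\gamma\rfloor$ for any fixed number $p$ of distinct $\gamma\in(1-4\eta,1-3\eta)$. The Gaussian variables $Y_l/\sqrt l$ have variances tending to $1/3$ and covariances tending to zero. The upper limit of the failure probability is thus at most $\mathbb P\{N(0,1/3)<1\}^p$, and $p$ is arbitrary.

Let $E_t$ be the event that (S.10) and (S.11) hold. Steps 2–5 take place on $E_t$.

**Step 2: candidates with two knots survive.** A fit with $p$ knots is affine on each of $p+1$ disjoint consecutive intervals. Its *gain* $\|\epsilon\|^2-\|\epsilon-f\|^2$ is at most the sum of $\|\Pi_I\epsilon\|^2$ over these intervals. Two adjacent intervals together contribute at most $\frac52\log m$. Hence any $j\ge2$ consecutive intervals contribute at most $\frac52\lceil j/2\rceil\log m\le\frac53j\log m$.

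Consider fits to the first $T$ observations, where $t<T\le t+m^{1-\eta}$. With one knot, the gain is at most $X_0^2+X_T^2<\beta$. With $p\ge2$ knots, it is at most $\rho^2+\frac53p\log m<p\beta$. Therefore $\min Q_T=\min q_{T,\emptyset}$.

A model with two knots contains every affine fit, so its minimum cost is at most $\min Q_T+2\beta$. Rule (1) does not discard it at step $T$.

**Step 3: optimal models at time $t$ have one knot.** Let $\phi_0=m^{-1/2+\eta}$ and $\phi\in[\phi_0,2\phi_0]$. Omit the common term $(y_t-\phi)^2$. The model $\{t-1\}$ costs at most $\|\epsilon\|^2+\beta$, and we compare the others with it.

*No knots.* By (S.1), $\|f\|\ge cm^\eta$. The cost is at least $\|\epsilon\|^2+\|f\|^2-2\rho\|f\|$, which exceeds $\|\epsilon\|^2+\beta$.

*Three or more knots.* With $p\ge3$ knots, the gain is at most $2\rho^2+\frac53(p-1)\log m<(p-1)\beta$.

*Two knots $k<k'$.* The two outer intervals contribute at most $2\rho\|f\|$ to $\langle\epsilon,f\rangle$. On $(k,k']$, the fit is $f_k$ times a decreasing ramp plus $f_{k'}$ times an increasing ramp, both with values in $[0,1]$. Applying (S.1) to the longer of $[1,k]$ and $[k,k']$ gives $|f_k|\le C\|f\|/\sqrt{k'}$. The decreasing ramp is an average of indicators of subintervals of $[k']$, so its inner product with $\epsilon$ is at most $2X_0\sqrt{k'}$ in absolute value. The symmetric argument, with $t-k$ and $X_{t-1}$, handles $f_{k'}$. Thus $\langle\epsilon,f\rangle\le C\rho\|f\|$, and the gain is at most $C\rho^2<\beta$.

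Every optimal model at $\phi$ is therefore of the form $\{k\}$. Write $k=t-\ell$.

**Step 4: the position of the knot.** By Lemma S.1(iii) and (S.10), $\|\Pi_If\|\le C\sqrt{\log m}$ for every interval $I\subset[t-1]$. Applying (S.1) to the last segment gives $\ell\le3+C\phi_0^{-2}\log m\le m/8$.

The first segment thus has at least $3m/8$ indices. By (S.1) again, its affine continuation $a$ satisfies $\max_{i\le t}|a_i|=o(\phi_0)$. Hence
$$
f=a+\psi H^\ell,\qquad\psi=\phi-a_t\in[\phi_0/2,3\phi_0].
$$
For each $l\le t-2$, the vector $a+\psi H^l$ has one knot and takes the value $\phi$ at $t$. Its residual sum of squares is
$$
\|\epsilon-a\|^2-2\psi Y_l+O(\phi_0^2l).
$$
If $\ell\le l_1$, optimality and (S.11) give
$$
\rho\sqrt\ell\ge Y_\ell\ge Y_{l_1}-C\phi_0l_1\ge\sqrt{l_1}/2.
$$
In every case, then, $\ell\ge m^{1-5\eta}$.

**Step 5: each knot is optimal only briefly.** We compare $f$ with $a+\psi H^{\ell\pm1}$. Directly from the definition,
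$$
H^{\ell+1}_i-H^\ell_i=\frac{1\{i\ge k\}-H^\ell_i}{\ell+1},\qquad H^{\ell-1}_i-H^\ell_i=\frac{H^\ell_i-1\{i>k\}}{\ell-1}.
$$
Both numerators have squared norm at most $\ell$. For either difference $e$, optimality gives $2\langle r,e\rangle\le\psi\|e\|^2$. Put $U=\sum_{i\le k}r_i$. Since $\langle r,H^\ell\rangle=\langle r,\mathbf 1\rangle$, the two inequalities imply
$$
r_k-\psi\le U\le\psi.
$$
Lemma S.1(iii) gives $|r_k|\le2\sqrt\beta$, so $|U|\le3\sqrt\beta$.

For the fixed model $\{k\}$, $U$ is affine in $\phi$ with slope $-\sum_{i\le k}u_i$, where $u=(I-P_{\{k\}})\mathbf 1$. Lemma S.2 gives $|u_1|\le|u_k|/2$, and equation (S.12) at $k$ gives $|u_k|\ge c\ell/m$. Consequently,
$$
\Big|\sum_{i\le k}u_i\Big|=\frac k2|u_1+u_k|\ge c\ell.
$$
The values in $[\phi_0,2\phi_0]$ at which $\{k\}$ is optimal thus lie in an interval of length at most $C\sqrt\beta/\ell$. Since $\mathcal O_t$ contains a minimizer for every $\phi$, it contains at least
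$$
c\phi_0m^{1-5\eta}/\sqrt\beta\ge m^{1/2-5\eta}
$$
models with one knot.

**Step 6: conclusion.** On $E_t$, each of these models produces a candidate $\{k,t\}$. By Step 2, it belongs to $\mathcal C_T$ for all $t<T\le t+m^{1-\eta}$. Candidates produced at different times are distinct.

Since $\mathbb P(E_t)\to1$ uniformly, Markov's inequality shows that at least $m/8$ of the events $E_t$ hold, with probability tending to one. Then $\sum_{t\le m}N_t\ge m^{3/2-6\eta}$ and $W_n\ge m^{5/2-7\eta}$. Take $\eta\le\delta/7$. ∎

## S.2 Auxiliary Lemmas

**Lemma S.1.** *Let $M$ be optimal at $\phi$, with fit $f$ and residual $r$.*

*(i) If $g\in\mathcal S_{M\cup A}$, then $|\langle r,g\rangle|\le\sqrt{\beta|A|}\,\|g\|$.*

*(ii) If $k\in M$ and $g\in\mathcal S_M$, then $\sqrt\beta\,|b_k(g)|\le|b_k(f)|\,\|g\|$. In particular, $|b_k(f)|\,l_k^-(2l_k^+)^{1/2}\ge\sqrt\beta$.*

*(iii) For every interval $I\subset[t-1]$, $\|\Pi_Ir\|\le2\sqrt\beta$.*

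*Proof.* (i) Adding the best multiple of a nonzero $g$ to $f$ lowers the residual sum of squares by $\langle r,g\rangle^2/\|g\|^2$. It raises the penalty by at most $\beta|A|$.

(ii) Suppose $b_k(g)\ne0$. Subtracting $\{b_k(f)/b_k(g)\}g$ from $f$ removes the knot $k$. Since $r\perp g$, the residual sum of squares rises by $\{b_k(f)/b_k(g)\}^2\|g\|^2$, which must be at least $\beta$. For the last claim, take the tent of height one on the two segments adjacent to $k$. It has $|b_k(g)|\ge1/l_k^-$ and $\|g\|^2\le2l_k^+$.

(iii) The vector $\Pi_Ir$ has at most four knots, so (i) applies. ∎

The next lemma is a discrete form of the classical exponential decay of spline projections.

**Lemma S.2.** *Let $1=k_0<\cdots<k_{p+1}=t$ be the elements of $M\cup\{1,t\}$. Let $u=(I-P_M)\mathbf 1$, extended by $u_t=1$. Then $|u_{k_j}|\le|u_{k_{j+1}}|/2$ for $0\le j\le p$. If all segments have length at most $L$, then $|u_i|\le2^{1-(t-i)/L}$ for all $i$.*

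*Proof.* The vector $u$ is affine on each segment. Put $l_j=k_j-k_{j-1}$ and $\gamma_j=(l_j^2-1)/(6l_j)$, with $\gamma_0=0$. Orthogonality to the tent of height one at $k_j$, or the half tent if $j=0$, reads
$$
\gamma_ju_{k_{j-1}}+\alpha_ju_{k_j}+\gamma_{j+1}u_{k_{j+1}}=0.\tag{S.12}
$$
Here $\alpha_j\le t$ is the squared norm of the tent. Each adjacent segment of length $l$ contributes at least $(2l^2+1)/(6l)$ to it, so $\alpha_j>2(\gamma_j+\gamma_{j+1})$.

By induction on $j$, we have $(\alpha_j-\gamma_j)|u_{k_j}|\le\gamma_{j+1}|u_{k_{j+1}}|$, which gives the first claim. For $i\in[k_j,k_{j+1}]$, it follows that $|u_i|\le2^{-(p-j)}$. Since $t-i\le(p-j+1)L$, the second claim follows. ∎

**Lemma S.3.** *Suppose Assumption 2 holds and $I_0=[a,t-1]\subset[t-1]$ contains $K_0$ true changepoints. Let $Z$ be the largest value of $|M\cap I_0|$ over all $M$ that are optimal at some $\phi$. Then $(\mathbb EZ^2)^{1/2}\le C(K_0+1)\log n$.*

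*Proof.* For $A\subset I_0$, let $\widetilde P_A$ project onto the piecewise linear vectors on $I_0$ whose knots lie in $A$ or are true changepoints. Put $S_A=\|(\widetilde P_A-\widetilde P_\emptyset)\epsilon\|^2$. This variable is chi-squared with at most $|A|$ degrees of freedom.

Let $M$ be optimal and $A=M\cap I_0$. On $I_0$, its residual sum of squares is at least $\|(I-\widetilde P_A)\epsilon\|^2$. Replace its fit on $I_0$ by $\theta+\widetilde P_\emptyset\epsilon$ and leave it unchanged elsewhere. The new fit has at most $|M|-|A|+K_0+3$ knots. Optimality therefore gives
$$
\beta|A|\le S_A+\beta(K_0+3).
$$
With $\zeta=1-1/\log n$, it follows that
$$
e^Z\le\sum_{A\subset I_0}\exp\Big[|A|+\frac\zeta2\{S_A+\beta(K_0+3)-\beta|A|\}\Big].
$$
Now $\mathbb Ee^{\zeta S_A/2}\le(\log n)^{|A|/2}$ and $e^{-\zeta\beta/2}\le e/n$. Hence
$$
\mathbb Ee^Z\le e^{\beta(K_0+3)/2}\Big(1+\frac{e^2\sqrt{\log n}}n\Big)^n\le e^{C(K_0+1)\log n}.
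$$
Markov's inequality gives $\mathbb P\{Z>C(K_0+1)\log n+x\}\le e^{-x}$, which implies the claim. ∎
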